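\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\tY}{\tilde{\bY}}
\newcommand{\trans}{^{\mathrm{T}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\DKL}{D_{\mathrm{KL}}}

\title{A proof by reflection of the minimum mutual information decomposition for Gaussian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A partial information decomposition (PID) divides the information that two sources hold about a target into redundant, unique and synergistic parts. Barrett proved that, for jointly Gaussian variables with a univariate target, exactly one PID has redundant and unique parts that depend only on the source--target marginals. Its redundancy is the smaller of the two mutual informations. Here we prove this theorem with a single reflection. Regarding the variables as Euclidean vectors, we reflect the weaker source in a mirror containing the target, so that it becomes orthogonal to the regression residual of the stronger source. The argument needs no coordinates, no matrix inequality and no added noise. It also extends to singular covariances, and to sources consisting of the infinite past of a time series.
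\end{abstract}

\section{Introduction}

Mutual information measures how much two `sources' $\bY$ and $\bZ$ reveal about a `target' $X$, but not whether they reveal the same thing. A partial information decomposition (PID) \cite{Williams10} is a rule that assigns to the joint distribution a redundancy $R$, a synergy $S$ and two unique informations $U$, such that
\begin{align}
I(X;\bY,\bZ)&=U(X;\bY|\bZ)+U(X;\bZ|\bY)+R(X;\bY,\bZ)+S(X;\bY,\bZ)\,,\label{eq:pid1}\\
I(X;\bY)&=U(X;\bY|\bZ)+R(X;\bY,\bZ)\,,\label{eq:pid2}\\
I(X;\bZ)&=U(X;\bZ|\bY)+R(X;\bY,\bZ)\,.\label{eq:pid3}
\end{align}
All four terms must be non-negative, and $R$ and $S$ must be symmetric in the sources. We say that a PID has the \textit{marginal property} if $R$ and both unique informations are determined by the distributions of $(X,\bY)$ and $(X,\bZ)$. The proposals of Williams and Beer \cite{Williams10}, of Harder et al.~\cite{Harder13}, and of Griffith and Koch \cite{Griffith14} and Bertschinger et al.~\cite{Bertschinger14} all have this property.

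These proposals disagree in general. Barrett \cite{Barrett15} showed, however, that for a jointly Gaussian system with a univariate target and sources of any dimension, the marginal property forces the redundancy to equal $\min\{I(X;\bY),I(X;\bZ)\}$. The result is called the minimum mutual information (MMI) PID. His strategy is to find a second system with the same source--target marginals, in which the weaker source adds nothing to the stronger. The work lies in showing that such a system exists. Barrett does this by completing a covariance matrix, and later treatments do it by passing a more informative variable through a noisy channel \cite{Venkatesh22,Goswami24,Kolchinsky26,Sheelo26}.

We keep Barrett's strategy, but obtain the second system by applying to the weaker source an isometry that fixes the target. Any such map automatically gives a valid distribution with the correct marginals, and one reflection turns out to be enough.

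Section \ref{sec:prelims} recalls the three elementary facts that we use, and Section \ref{sec:example} illustrates the idea for univariate sources. Section \ref{sec:main} reviews the earlier constructions and then gives the proof, which depends only on Section \ref{sec:prelims}. Section \ref{sec:dyn} treats infinite pasts.

\section{Notation and preliminaries}\label{sec:prelims}

Let $X$, $\bY$ and $\bZ$ be jointly Gaussian, of dimensions $1$, $n\geq1$ and $p\geq1$. As in \cite{Barrett15}, their joint covariance matrix is non-singular. A PID is assumed to be defined at least on the Gaussian systems of these dimensions for which $I(X;\bY,\bZ)$ is finite. (Section \ref{sec:singular} relaxes each of these conventions.) We take all means to be zero; otherwise, subtract them before the construction and restore them afterwards.

The linear combinations of $X$ and the components of $\bY$ and $\bZ$ form a Euclidean space $E$ of dimension $1+n+p$, with inner product $\ip{\xi}{\eta}=\mathrm{cov}(\xi,\eta)$ and norm $|\xi|$. This viewpoint is classical; see e.g.~\cite{Janson97}. For a list $\bA$ of elements of $E$, we write $\xi\perp\bA$ if $\xi$ is orthogonal to each member of the list.

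\medskip\noindent(i) \textit{Isometries preserve distributions.} Any list of elements of $E$ is jointly Gaussian with mean zero, so its distribution is determined by its inner products. Applying a linear isometry of $E$ to each member therefore leaves the distribution unchanged.

\medskip\noindent(ii) \textit{The residual determines the information.} The residual of $X$ on $\bA$ is the unique $r_{\bA}\in E$ such that $r_{\bA}\perp\bA$ and $X-r_{\bA}\in\mathrm{span}(\bA)$. In particular,
\begin{equation}
\ip{\xi}{X}=\ip{\xi}{r_{\bA}}\qquad\text{whenever }\xi\perp\bA\,.\label{eq:res}
\end{equation}
Uncorrelated jointly Gaussian variables are independent, so $X$ given $\bA$ is Gaussian with variance $|r_{\bA}|^2$. Hence
\begin{equation}
I(X;\bA)=\log\frac{|X|}{|r_{\bA}|}\,.\label{eq:info}
\end{equation}

\medskip\noindent(iii) \textit{Any two unit vectors are mirror images.} For unit vectors $u\neq v$, the Householder reflection \cite{Householder58}
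\begin{equation}
T\xi=\xi-2\,\frac{\ip{\xi}{u-v}}{|u-v|^2}\,(u-v)\label{eq:refl}
\end{equation}
is a linear isometry that exchanges $u$ and $v$ and fixes every $\xi$ with $\ip{u}{\xi}=\ip{v}{\xi}$. For $u=v$ we take $T$ to be the identity.

\section{Turning a source about the target preserves the marginals}\label{sec:example}

As motivation, let $X$, $Y$ and $Z$ all be univariate with unit variance, so that they are unit vectors in three dimensions. Write $a=\ip{X}{Y}$, $b=\ip{Y}{Z}$ and $c=\ip{X}{Z}$, with $c\neq0$. Turning $Y$ about the axis $X$ leaves $a$ and $c$ unchanged, while
\begin{equation}
b=ac+\sqrt{(1-a^2)(1-c^2)}\,\cos\phi\,,
\end{equation}
where $\phi$ is the angle between the components of $Y$ and $Z$ perpendicular to $X$.

The source $Y$ adds nothing to $Z$ exactly when it is orthogonal to $r_Z=X-cZ$. This happens at $b=a/c$, the value at which Barrett found the MMI synergy to vanish. Some angle $\phi$ attains this value if and only if $|a|\leq|c|$. Thus it is the weaker source that can be moved into a position where it is useless. We now make such a move in arbitrary dimension, without computing any correlations between the sources.

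\section{Partial information decomposition on Gaussian systems}\label{sec:main}

\subsection{Previous constructions}\label{sec:previous}

The proof in \cite{Barrett15} whitens both sources and computes the residual variance by inverting a block matrix. It then chooses a new cross-covariance between the sources, and shows that this choice is admissible by two Cholesky decompositions. Uniqueness is taken from Lemma 3 of \cite{Bertschinger14}.

Venkatesh and Schamberg \cite{Venkatesh22} recognised that the theorem rests on Blackwell sufficiency: the weaker source can be simulated from the stronger. They obtain this from a matrix criterion for degraded Gaussian channels. Such a criterion goes back to Hansen and Torgersen \cite{Hansen74}, and Kolchinsky \cite{Kolchinsky26} extends it to all sources with Gaussian posteriors of constant covariance. Kolchinsky, and Sheelo et al.~\cite{Sheelo26}, use simulation by noisy channels to evaluate the synergy of \cite{Griffith14,Bertschinger14} for multivariate targets. Goswami and Merkley \cite{Goswami24} carry Barrett's result over to several non-Gaussian families, and Van Santen et al.~\cite{VanSanten26} revisit the case of three univariate variables using a Markov chain.

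For comparison, here is the shortest form of this approach that we know. Normalise $X$, whiten both sources, and let $\ba$ and $\bc$ be the covariance vectors of $\bY$ and $\bZ$ with $X$. Show that $I(X;\bY)\leq I(X;\bZ)$ means $|\ba|\leq|\bc|$, treat $\bc=\boldsymbol{0}$ separately, and replace $\bY$ by
\begin{equation}
\frac{\ba\bc\trans}{|\bc|^2}\,\bZ+\bN\,,\qquad
\bN\sim\mathcal{N}\left(\boldsymbol{0},\,I_n-\frac{\ba\ba\trans}{|\bc|^2}\right),\label{eq:noise}
\end{equation}
with $\bN$ independent of $(X,\bZ)$. One then checks that the proposed noise covariance is positive semidefinite, that the new source has the right covariance matrix, and that it has the right covariance with $X$. The proof below uses none of these steps or results.

\subsection{The common PID by reflection}\label{sec:proof}

Barrett's theorem is the following. \textit{Let $X$, $\bY$ and $\bZ$ be jointly Gaussian, with $X$ univariate and with sources of arbitrary dimensions $n$ and $p$. Then exactly one PID of $I(X;\bY,\bZ)$ has the marginal property, namely the one with}
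\begin{equation}
R(X;\bY,\bZ)=\min\{I(X;\bY),I(X;\bZ)\}\,.\label{eq:MMI}
\end{equation}

\medskip\noindent\underline{Proof:} Label the sources so that $I(X;\bY)\leq I(X;\bZ)$. By \eqref{eq:info}, $|r_{\bY}|\geq|r_{\bZ}|>0$. Put $u=r_{\bZ}/|r_{\bZ}|$.

The vectors orthogonal to $\bY$ form a subspace of dimension $p+1\geq2$ containing $r_{\bY}$. A unit vector $v$ in this subspace can make any angle with $r_{\bY}$, and we choose the angle with cosine $|r_{\bZ}|/|r_{\bY}|$. Then by \eqref{eq:res},
\begin{equation}
\ip{v}{X}=\ip{v}{r_{\bY}}=|r_{\bZ}|=\ip{u}{X}\,.
\end{equation}
So the reflection $T$ that exchanges $u$ and $v$ fixes $X$. Let $\tY=T\bY$, componentwise. By (i), $(X,\tY)$ has the same distribution as $(X,\bY)$. Moreover $v\perp\bY$ gives $u\perp\tY$. Thus $r_{\bZ}$ is also the residual of $X$ on $(\tY,\bZ)$, and
\begin{equation}
I(X;\tY,\bZ)=I(X;\bZ)\,.\label{eq:key}
\end{equation}

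For any PID with the marginal property, subtracting \eqref{eq:pid3} from \eqref{eq:pid1} and using $S\geq0$ now gives
\begin{equation}
0\leq U(X;\bY|\bZ)=U(X;\tY|\bZ)\leq I(X;\tY,\bZ)-I(X;\bZ)=0\,.\label{eq:squeeze}
\end{equation}
Hence $R=I(X;\bY)$ by \eqref{eq:pid2}, which is \eqref{eq:MMI}. The remaining terms must be
\begin{equation}
U(X;\bZ|\bY)=I(X;\bZ)-I(X;\bY)\,,\qquad S=I(X;\bY,\bZ)-\max\{I(X;\bY),I(X;\bZ)\}\,.
\end{equation}
Conversely, these four values are non-negative and satisfy \eqref{eq:pid1}--\eqref{eq:pid3}, $R$ and $S$ are symmetric, and only $S$ depends on more than the marginals. QED.

\medskip
The bound on unique information in \eqref{eq:squeeze} is an observation of Bertschinger et al.~\cite{Bertschinger14}. The assumption that $X$ is univariate enters because each source then has a single residual, and any two lengths can be compared. For multivariate targets the theorem is false in general \cite{Venkatesh22}.

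\subsection{The previously proposed PIDs}

Barrett concludes that the three proposals named in the Introduction all reduce to the MMI PID. Since their non-negativity was originally established for discrete variables, we note that this conclusion can also be read directly from \eqref{eq:key}, which says that $X\to\bZ\to\tY$ is a Markov chain.

In \cite{Griffith14,Bertschinger14}, the synergy is $I(X;\bY,\bZ)$ minus the least joint information of any system, Gaussian or not, with the given source--target marginals. Every such system has joint information at least $I(X;\bZ)$, and the reflected system attains this value.

In \cite{Williams10}, the redundancy is the average over $x$ of the smaller of $\DKL(P_{\bY|x}\|P_{\bY})$ and $\DKL(P_{\bZ|x}\|P_{\bZ})$, where $\DKL$ is the Kullback--Leibler divergence. The channel from $\bZ$ to $\tY$ cannot increase divergence, so the first is the smaller for almost every $x$. Its average is $I(X;\bY)$.

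In \cite{Harder13}, the redundancy is the smaller of $I(X;\bY)-\delta_{\bY}$ and $I(X;\bZ)-\delta_{\bZ}$. Here $\delta_{\bY}$ is the average over $\by$ of the infimal divergence of $P_{X|\by}$ from mixtures of the $P_{X|\bz}$, and $\delta_{\bZ}$ is defined symmetrically.\footnote{We allow arbitrary mixtures, following \cite{Harder13}. The formula displayed in \cite{Barrett15} shows only two components.} The Markov chain expresses $P_{X|\by}$ as such a mixture, so $\delta_{\bY}=0$. It also gives $\delta_{\bZ}\leq\mathbb{E}\,\DKL(P_{X|\bZ}\|P_{X|\tY})=I(X;\bZ)-I(X;\bY)$. The redundancy is therefore again $I(X;\bY)$.

\subsection{Singular covariance matrices}\label{sec:singular}

Suppose first that the given system is singular, with $X$ non-constant and $I(X;\bY,\bZ)$ finite. The residuals are still non-zero, so only the dimension count in the proof needs attention. Adjoining one independent standard Gaussian variable to $E$ ensures that the subspace orthogonal to $\bY$ has dimension at least two, and the proof proceeds as before.

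Suppose instead that the PID is defined \textit{only} on non-singular Gaussian systems. The reflected system may lie outside this class. Indeed, when $I(X;\bY)=I(X;\bZ)>0$, every Gaussian system with the given marginals that satisfies \eqref{eq:key} is singular, because the projections of $X$ on the two sources must coincide. The theorem nevertheless holds. Let $\Sigma$ and $\tilde\Sigma$ be the covariance matrices of the given and reflected systems. For $0<\lambda<1$, the matrix $\Sigma_\lambda=\lambda\Sigma+(1-\lambda)\tilde\Sigma$ is positive definite and has the same source--target marginals. Every linear predictor of $X$ from the two sources has error variance at least $|r_{\bZ}|^2$ under $\tilde\Sigma$, and hence at least $(1-\lambda)|r_{\bZ}|^2$ under $\Sigma_\lambda$. Using $\Sigma_\lambda$ in place of the reflected system in \eqref{eq:squeeze} gives
\begin{equation}
0\leq U(X;\bY|\bZ)\leq-\tfrac12\log(1-\lambda)\,,
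\end{equation}
and we let $\lambda\to0$. No continuity of the PID is required.

\section{Dynamical systems}\label{sec:dyn}

In the time-series examples of \cite{Barrett15}, the target is the present state of one variable, and each source may be the infinite past of a variable. The matrix proof given there is for finite dimensions, but the reflection covers this case directly.

Let $\bY$ and $\bZ$ be countable families, jointly Gaussian with a non-constant $X$, and suppose that $I(X;\bY,\bZ)$ is finite. Take $E$ to be the mean-square closed span of all the variables and one independent standard Gaussian, and read `span' in (ii) as `closed span'. Mean-square limits of jointly Gaussian variables are jointly Gaussian, the distribution of a countable centred Gaussian family is determined by its covariances, and orthogonal projections onto closed subspaces exist. So (i)--(iii) hold in the Hilbert space $E$. The subspace orthogonal to $\bY$ contains both $r_{\bY}$ and the adjoined variable, and the proof of Section \ref{sec:proof} applies. Thus every PID that is defined on such systems and has the marginal property is the MMI PID.

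\section{Discussion}

\subsection{Summary}

We have proved Barrett's theorem, for sources of arbitrary dimension and every PID with the marginal property, by choosing one angle and performing one reflection. The earlier constructions specify a covariance matrix or a channel, and must then verify that it is admissible and that it has the required effect. Even the short form \eqref{eq:noise} involves whitening, an $n\times n$ matrix inequality and two covariance calculations. Here the new source consists of linear combinations of variables already present, so its existence needs no proof, and its joint distribution with the target is correct because $T$ is an isometry fixing $X$. The construction uses the ordering of the two informations only to ensure that a cosine is at most one.

\subsection{Final remarks}

The reflected system is itself a Markov chain, so the proof agrees with the explanation of the theorem by Blackwell sufficiency \cite{Venkatesh22}. What is new, to our knowledge, is the way in which the chain is obtained. The method relies on distributions being determined by inner products, so the noisy-channel approach remains the natural one for the non-Gaussian families of \cite{Goswami24}.

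Within the Gaussian setting, further sources require no further argument. Let $u$ be the unit residual of the strongest source, and reflect each of the other sources separately so that it becomes orthogonal to $u$. Together they then add nothing to the strongest source. This recovers the fact \cite{Kolchinsky26} that, for a univariate target and any finite number of sources, the least joint information compatible with the source--target marginals is the largest of the individual mutual informations.

\begin{thebibliography}{99}

\bibitem{Williams10} P.~L. Williams and R.~D. Beer, Nonnegative decomposition of multivariate information, arXiv:1004.2515 (2010).

\bibitem{Harder13} M. Harder, C. Salge and D. Polani, Bivariate measure of redundant information, \textit{Phys. Rev. E} \textbf{87}, 012130 (2013).

\bibitem{Griffith14} V. Griffith and C. Koch, Quantifying synergistic mutual information, in \textit{Guided Self-Organization: Inception} (Springer, 2014), pp.~159--190.

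\bibitem{Bertschinger14} N. Bertschinger, J. Rauh, E. Olbrich, J. Jost and N. Ay, Quantifying unique information, \textit{Entropy} \textbf{16}, 2161--2183 (2014); arXiv:1311.2852.

\bibitem{Barrett15} A.~B. Barrett, Exploration of synergistic and redundant information sharing in static and dynamical Gaussian systems, \textit{Phys. Rev. E} \textbf{91}, 052802 (2015); arXiv:1411.2832.

\bibitem{Venkatesh22} P. Venkatesh and G. Schamberg, Partial information decomposition via deficiency for multivariate Gaussians, in \textit{Proc. IEEE International Symposium on Information Theory} (2022); arXiv:2105.00769.

\bibitem{Goswami24} C. Goswami and A. Merkley, Analytically deriving partial information decomposition for affine systems of stable and convolution-closed distributions, \textit{Advances in Neural Information Processing Systems} \textbf{37}, 86749--86835 (2024).

\bibitem{Kolchinsky26} A. Kolchinsky, Redundancy and synergy in multivariate Gaussians via the Blackwell order, arXiv:2610.07360 (2026).

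\bibitem{Sheelo26} O. Sheelo, T. Golan and A. Pakman, Gaussian BROJA partial information decomposition in closed form, arXiv:2610.13464 (2026).

\bibitem{Janson97} S. Janson, \textit{Gaussian Hilbert Spaces} (Cambridge University Press, 1997).

\bibitem{Householder58} A.~S. Householder, Unitary triangularization of a nonsymmetric matrix, \textit{J. ACM} \textbf{5}, 339--342 (1958).

\bibitem{Hansen74} O.~H. Hansen and E.~N. Torgersen, Comparison of linear normal experiments, \textit{Ann. Statist.} \textbf{2}, 367--373 (1974).

\bibitem{VanSanten26} N. Van Santen, Y. Rosseel and D. Marinazzo, Between Hi-Fi and MMI: the overlap of redundancy and synergy in partial information decomposition, arXiv:2611.08131 (2026).

\end{thebibliography}

\end{document}
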